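\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sk}{\mathrm{Sk}(\mathrm{Fan}(A))}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ini}{\mathbf{in}}
\def\ba{\boldsymbol{a}}
\def\bb{\boldsymbol{b}}
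\def\bc{\boldsymbol{c}}
\def\be{\boldsymbol{e}}
\def\bk{\boldsymbol{k}}
\def\bs{\boldsymbol{s}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\bg{\boldsymbol{\gamma}}
\def\bal{\boldsymbol{\alpha}}
\def\bnu{\boldsymbol{\nu}}
\def\beps{\boldsymbol{\varepsilon}}

\title{Limiting Periods of Projective Hypersurfaces\\ and the Beta Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asakura and Matsubara-Heo proved that the limiting periods of a generic degeneration of projective hypersurfaces can be expressed by logarithms, Gamma values and Dirichlet $L$-values. We give a short proof. Cauchy's formula in the parameters of the hypersurface turns each coefficient in the expansion of a period into a combination of derivatives of Dirichlet's Beta integral.
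\end{abstract}

\section{Introduction}

When a family of projective manifolds degenerates over a disk, its period integrals expand in fractional powers of the parameter $t$ and in $\log t$. Coefficients of these expansions form the period matrix of the limiting mixed Hodge structure (limiting MHS) of Schmid \cite{Sch} and Steenbrink \cite{Ste}. If the family is defined over a subfield $K\subset\C$, one may ask which numbers occur in this matrix. They are called the \emph{limiting periods}; see \S\ref{sec:review}.

For hypersurfaces, many answers have come from mirror symmetry. Candelas et al.\ \cite{CdGP} found $\zeta(3)$ in the periods of the mirror quintic. Abouzaid--Ganatra--Iritani--Sheridan \cite{AGIS} and Yamamoto \cite{Yam} explained such zeta values by tropical geometry, for special degenerations and cycles. Asakura and Matsubara-Heo \cite{AM} then treated all cycles and all generic degenerations of projective hypersurfaces. The aim of this paper is to give a simpler proof of their theorem.

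We fix notation for the statement. Let $m>n\geq2$, let
\[
F(\bx;\bz)=\sum_{j=1}^m z_j\bx^{\ba_j}
\]
be homogeneous of degree $d$ in $\bx=(x_1,\dots,x_n)$, and put $A=[\ba_1\cdots\ba_m]=(a_{ij})$. Let $f_1,\dots,f_m\in K(\!(t)\!)$ be non-zero convergent Laurent series such that the family $X_f=\{F(\bx;f(t))=0\}$ of hypersurfaces in $\PP^{n-1}$ is smooth over a punctured disk $\Delta\setminus\{0\}$. Put $\bw_f=(\ord_tf_1,\dots,\ord_tf_m)$.

A \emph{cell} of a vector $\bw\in\R^m$ is a set $\{j\mid\bnu\cdot\ba_j=w_j\}$, where $\bnu\in\R^n$ satisfies $\bnu\cdot\ba_j\leq w_j$ for all $j$. The vectors with a given collection of cells form a cone of the secondary fan $\mathrm{Fan}(A)$. The skeleton $\Sk$ is the union of the cones of dimension less than $m$. Finally, let $N_A$ be the least common denominator of the entries of the inverses of all invertible $n\times n$ matrices with columns among $\ba_1,\dots,\ba_m,d\be_1,\dots,d\be_n$. Here the $\be_i$ are the standard basis vectors.

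\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:intro}
If $\bw_f\notin\Sk$, then every limiting period of $H^{n-2}_\infty(X_f/\Delta)_K$ belongs to the $\overline K$-algebra generated by
\[
(2\pi\ii)^{\pm1},\qquad\log\overline K^\times,\qquad\Gamma(j/N_A)^{\pm1}\ \ (0<j<N_A),\qquad L(k,\chi)\ \ (k\geq2),
\]
where $j,k$ are integers and $\chi$ is a Dirichlet character of conductor dividing $N_A$.
\end{theorem}

\noindent
We also prove the finer version over $K$ given in \cite[\S4.2]{AM}; see Theorem \ref{thm:main}.

The proof in \cite{AM} determines the Betti lattice among the solutions of a GKZ system near the Fermat point. It then perturbs the parameter of the system, carries a basis of Gamma series across the walls of the secondary fan by a connection formula, and removes the perturbation by a limit.

Our proof stays at the given degeneration. Since $\bw_f$ is generic, the tori $\{|z_j|=|t|^{\ord_tf_j}\}$ miss the discriminant for small $t$. A coefficient in the $\bz$-expansion of a period is therefore a Cauchy integral over such a torus. In other words, it is a period of the \emph{total space} $\{(\bz,\bx)\mid F(\bx;\bz)\neq0\}$, twisted by powers and logarithms. Away from the coordinate hyperplanes, the functions $y_j=z_j\bx^{\ba_j}/F$ split this space as the product of an algebraic torus and
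\begin{equation}\label{eq:Y}
Y=\{\by\in(\C^\times)^m\mid y_1+\dots+y_m=1\}.
\end{equation}
All twisted $(m-1)$-cycles of $Y$ come from one Pochhammer cycle, whose period is a Beta integral. This gives the theorem. No rank formula, basis of solutions, connection formula or limit of resonant solutions is needed. Besides standard topology and classical Gamma function identities, we use Griffiths' description of the cohomology of a hypersurface and the regularity of the Gauss--Manin connection.

Several ingredients have appeared before. The closest computation is that of Tanab\'e \cite[\S3]{Tan}. For one-parameter deformations of Delsarte hypersurfaces, he takes the monomials as coordinates and writes Mellin transforms of periods as products of Gamma functions and a periodic factor. The finite field analogue is Delsarte's point count by Gauss sums \cite{Dels}. Bloch and Vlasenko \cite{BV} define Mellin transforms over twisted cycles on a curve and relate their Taylor coefficients to limiting periods; see also \cite{Kerr}. The topology of $Y$ is due to Hattori \cite{Hat}, and higher-dimensional Pochhammer cycles are constructed by Beukers \cite[\S6]{Beu}. From \cite{AM} we take the ring of Definition \ref{def:ring}, the cancellation of Euler's constant, and the device of adding the monomials $x_i^d$ with large generic weights. None of the results of \cite{AM} is assumed. The recent papers \cite{Lee,Neg} identify Gauss--Manin connections or spaces of periods in terms of GKZ systems over $\C$, whereas Theorem \ref{thm:intro} concerns the rational structure.

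In \S\ref{sec:beta} we compute the twisted periods of $Y$. In \S\ref{sec:fermat} we apply this to polynomials containing $x_1^d,\dots,x_n^d$; the central step is Theorem \ref{thm:coeff}. In \S\ref{sec:limit} we deduce the main theorem.

\section{Twisted periods of a hyperplane}\label{sec:beta}

We write $\ee(s)=\exp(2\pi\ii s)$ and $\ell(y)=(\log y)/(2\pi\ii)$, and apply $\ell$ to vectors entrywise. For a (boldface) vector $\bs$, the symbol $|\bs|$ denotes the sum of its entries. In this section $N$ is any positive integer and $\Lambda=\Q(\ee(1/N))$.

\subsection{Logarithmic local systems}

For $\bs\in\frac1N\Z^m$, let $\cL_{\bs}$ be the sheaf on $(\C^\times)^m$ formed by the branches of the functions
\[
\by^{\bs}q(\ell(\by)),\qquad q\in\Lambda[X_1,\dots,X_m].
\]
It is a local system of $\Lambda$-vector spaces of infinite rank, and $\cL_{\bs}=\cL_{s_1}\boxtimes\dots\boxtimes\cL_{s_m}$. A chain with coefficients in such a local system of functions is a finite sum $\sum\sigma\otimes g$, where $g$ is a branch along the simplex $\sigma$. The integral of a form $\omega$ over it is $\sum\int_\sigma g\omega$. For a cycle and a holomorphic form of top degree, this depends only on the homology class.

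\begin{lemma}\label{lem:torus}
We have $H_i((\C^\times)^m,\cL_{\bs})=0$ for $i\neq m$. If $\bs\in\Z^m$, then $H_m((\C^\times)^m,\cL_{\bs})$ is spanned by $(S^1)^m\otimes\by^{\bs}$.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may take $m=1$. Then $H_1$ and $H_0$ are the kernel and cokernel of $q(X)\mapsto\ee(s)q(X+1)-q(X)$ on $\Lambda[X]$. This map is onto, and its kernel is $\Lambda$ when $s\in\Z$.
\end{proof}

\subsection{The Pochhammer cycle}

Let $m\geq2$, let $Y$ be as in \eqref{eq:Y}, and put
\[
\eta=\frac{dy_1\wedge\dots\wedge dy_{m-1}}{y_1\cdots y_m},\qquad
B(\bs)=\frac{\prod_{j=1}^m(\ee(s_j)-1)\Gamma(s_j)}{\Gamma(|\bs|)}.
\]
The function $B$ is entire. The open set $W=\{\by\in(\C^\times)^m\mid\operatorname{Re}\sum y_j>0\}$ is the product of $Y$ and a half-plane, so $\rho(\by)=\by/\sum y_j$ is a deformation retraction of $W$ onto $Y$.

Fix $0<\varepsilon<1/m$. Let $\kappa:[0,1]\to\C^\times$ be the loop which runs along the real axis from $1$ to $\varepsilon$, once counterclockwise round $|y|=\varepsilon$, and back to $1$. On the cube $\kappa^m:[0,1]^m\to(\C^\times)^m$ we use the continuous branches of $\log y_j$ with $0\leq\arg y_j\leq2\pi$. On its boundary one coordinate equals $1$ and the others have real part at least $-\varepsilon$, so $\partial\kappa^m$ lies in $W$. The \emph{Pochhammer cycle} is
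\[
P=\rho(\partial\kappa^m).
\]
It carries continuous branches of the logarithms of the coordinates, obtained by subtracting the principal value of $\log\sum y_j$.

\begin{lemma}\label{lem:poch}
\begin{enumerate}
\item[\rm(1)] For $\bs\in\frac1N\Z^m$, every element of $H_{m-1}(Y,\cL_{\bs})$ has the form $P\otimes\by^{\bs}q(\ell(\by))$ with $q\in\Lambda[X_1,\dots,X_m]$.
\item[\rm(2)] With a suitable orientation, $\int_P\by^{\bs}\eta=B(\bs)$ for all $\bs\in\C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\arg:(\C^\times)^m\to(\R/2\pi\Z)^m$ sends $W$ onto the complement of the cube $Q=[\pi/2,3\pi/2]^m$. The fibres of $\arg|_W$ are convex. Hence a partition of unity gives a section, onto which $W$ retracts linearly, and $\arg|_W$ is a homotopy equivalence onto its image. Since $\arg\circ\kappa^m$ covers $Q$ exactly once, excision shows that every element of $H_m((\C^\times)^m,W;\cL_{\bs})$ has the form $\kappa^m\otimes g$. By Lemma \ref{lem:torus}, the boundary map from this group to $H_{m-1}(W,\cL_{\bs})$ is onto. Now apply $\rho$.

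(2) The integral is entire in $\bs$ and independent of $\varepsilon$. We may thus assume $\operatorname{Re}s_j>0$ and let $\varepsilon\to0$. The parts involving a small circle tend to zero. The rest of $\kappa$ covers the segment $(0,1]$ twice, in opposite directions, with arguments $0$ and $2\pi$. So the limit is $\prod_j(\ee(s_j)-1)$ times the integral of $\by^{\bs}\eta$ over the image under $\rho$ of the faces $\{y_i=1\}$ of $(0,1]^m$. These images tile the simplex $Y\cap\R_{>0}^m$. The integral over this simplex is Dirichlet's integral $\prod_j\Gamma(s_j)/\Gamma(|\bs|)$; see \cite[\S5.14]{NIST}.
\end{proof}

\subsection{Taylor coefficients of the Beta integral}

\begin{definition}[{cf.\ \cite[\S2.2]{AM}}]\label{def:ring}
Let $\psi=\Gamma'/\Gamma$. Let $R_{\Gamma,\psi}(N)$ be the $\Q$-algebra generated by
\[
\psi(p)-\psi(1),\qquad\psi^{(k)}(p)\ \ (k\geq1),\qquad\prod_i\Gamma(p_i)^{n_i}\ \ \Bigl(n_i\in\Z,\ \sum_in_ip_i\in\Z\Bigr),
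\]
where $p,p_i\in\frac1N\Z_{>0}$. We put $R_N=R_{\Gamma,\psi}(N)[\ee(1/N),(2\pi\ii)^{\pm1}]$.
\end{definition}

\begin{proposition}\label{prop:beta}
If $\bs\in\frac1N\Z^m$ and $C\in H_{m-1}(Y,\cL_{\bs})$, then $\int_C\eta\in R_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poch}, $\int_C\eta=q\bigl(\frac1{2\pi\ii}\partial_{\bs}\bigr)B(\bs)$ for a polynomial $q$ over $\Lambda$. It is therefore enough to show $B(\bs+\beps)\in R_N[\![\beps]\!]$. For $a\in\frac1N\Z$, let $\bar a\in(0,1]$ be congruent to $a$ modulo $\Z$. The functional equation and the Taylor series of $\log\Gamma$ give
\[
\Gamma(a+\varepsilon)=r_a(\varepsilon)\,\Gamma(\bar a)\exp(\psi(1)\varepsilon)\,
\exp\Bigl((\psi(\bar a)-\psi(1))\varepsilon+\sum_{k\geq2}\psi^{(k-1)}(\bar a)\frac{\varepsilon^k}{k!}\Bigr).
\]
The last factor is a unit of $R_N[\![\varepsilon]\!]$. The factor $r_a$ is a unit of $\Q[\![\varepsilon]\!]$, except for $a\in\Z_{\leq0}$, when it is such a unit divided by $\varepsilon$. Substitute this in $B(\bs+\beps)$. The poles in the numerator are cancelled by the factors $\ee(s_j+\varepsilon_j)-1$. The factors $\exp(\psi(1)\varepsilon_j)$ cancel against $\exp(\psi(1)|\beps|)$ in the denominator. The Gamma values combine to $\prod_j\Gamma(\bar s_j)/\Gamma(\overline{|\bs|})$, which lies in $R_{\Gamma,\psi}(N)$.
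\end{proof}

\section{Periods of Fermat deformations}\label{sec:fermat}

Put $U_{\bz}=\PP^{n-1}\setminus\{F(\bx;\bz)=0\}$ and $U^\circ_{\bz}=U_{\bz}\setminus\{x_1\cdots x_n=0\}$. For $\bc\in\Z_{>0}^n$ with $|\bc|=dr$, $r\in\Z$, we have the regular form
\[
\omega_{\bc}=\frac{\bx^{\bc}}{F^r}\,\frac{\Omega}{x_1\cdots x_n},\qquad
\Omega=\sum_{i=1}^n(-1)^ix_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n,
\]
on $U_{\bz}$. If the hypersurface is smooth, the residue identifies $H^{n-1}_{\dR}(U_{\bz})$ with its primitive middle cohomology. Moreover, a set of forms $\omega_{\bc}$ is a basis if the monomials $\bx^{\bc}/(x_1\cdots x_n)$ are a basis of the part of the Jacobian ring in degrees $\equiv-n$ mod $d$ (Griffiths \cite{Gri}). This holds over any field of characteristic zero.

Throughout this section $F$ is a \emph{Fermat deformation}, meaning that $d\be_1,\dots,d\be_n$ are among the columns of $A$. Columns may be repeated. We take $N=N_A$.

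\subsection{Nondegenerate parameters}

Let $S\subset\C^m$ be the Zariski open set of those $\bz$ for which the polynomials $x_i\,\partial F/\partial x_i$ have no common zero in $\PP^{n-1}$. It contains the point where $F=x_1^d+\dots+x_n^d$. Over $S$ the hypersurface is smooth and transverse to all coordinate subspaces. By Ehresmann's theorem, the pairs $(U_{\bz},U^\circ_{\bz})$ form a locally trivial $C^\infty$ family over $S$.

\begin{lemma}\label{lem:onto}
For $\bz\in S$, the map $H_{n-1}(U^\circ_{\bz},\Q)\to H_{n-1}(U_{\bz},\Q)$ is onto.
\end{lemma}

\begin{proof}
As $S$ is connected, we may take $F=\sum x_i^d$. Then the $\omega_{\bc}$ with $0<c_i<d$ are a basis of $H^{n-1}(U_{\bz},\C)$, and $\mu_d^n$ acts on them by distinct characters. So the kernel of the restriction to $U^\circ_{\bz}$ is spanned by some of them. Take the Pochhammer cycle in $n$ variables and map it to $U^\circ_{\bz}$ by $x_i=y_i^{1/d}$. By Lemma \ref{lem:poch}\,(2), the integral of $\omega_{\bc}$ over this cycle is $\pm d^{1-n}B(\bc/d)\neq0$. Hence the kernel is zero.
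\end{proof}

Call $J\subset\{1,\dots,m\}$ \emph{dependent} if the family $(\ba_j)_{j\in J}$ is linearly dependent. Let $\Sigma(A)$ be the set of $\bw\in\R^m$ having a dependent cell. It is a closed cone, being the union over dependent $J$ of the polyhedral cones ${}^t\!A\,\R^n+\sum_{j\notin J}\R_{\geq0}\be_j$. Put $\Log\bz=(-\log|z_j|)_j$. The next lemma is a weak form of the relation between discriminants and the secondary fan in \cite[Chapter 10]{GKZ}.

\begin{lemma}\label{lem:amoeba}
The distance from $\Log\bz$ to $\Sigma(A)$ is bounded for $\bz\in(\C^\times)^m\setminus S$.
\end{lemma}

\begin{proof}
Let $\bx\neq0$ be a common zero of the $x_i\,\partial F/\partial x_i$, and put $y_j=z_j\bx^{\ba_j}$. Then $A\by=0$. Also $\by\neq0$, since all $x_i^d$ occur in $F$. Scale $\bx$ so that $\max|y_j|=1$. For $0<\theta<1$ put $J=\{j\mid|y_j|>\theta\}$. If $J$ is independent, solving $A\by=0$ for $(y_j)_{j\in J}$ gives $1\leq C_A\theta$, with $C_A$ depending only on $A$. We fix $\theta<1/C_A$, so that $J$ is dependent.

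Move $\bx$ slightly into $(\C^\times)^n$, and redefine $\by$ and $J$ by the same formulas. Then $0<|y_j|<2$, and $J$ is still dependent. With $\bnu=(\log|x_i|)_i$ we have
\[
-\log|z_j|=\bnu\cdot\ba_j-\log|y_j|.
\]
Dropping the bounded terms $-\log|y_j|$ for $j\in J$ yields a vector having $J$ as a cell.
\end{proof}

\subsection{Expansions of the periods}\label{sec:expansion}

Fix $\bw\in\R^m\setminus\Sigma(A)$. Choose linearly independent $\bb_1,\dots,\bb_m\in\Z^m$ spanning a closed cone which contains $\bw$ in its interior and has no non-zero point in $\Sigma(A)$. On this cone the distance to $\Sigma(A)$ grows linearly. By Lemma \ref{lem:amoeba}, for large $\lambda$ the Reinhardt domain
\[
D=\Bigl\{\bz\in(\C^\times)^m\Bigm|\Log\bz=\sum_i\lambda_i\bb_i\text{ with all }\lambda_i>\lambda\Bigr\}
\]
is contained in $S$.

The loops around the $z_j=0$ generate $\pi_1(D)=\Z^m$. Let $T_1,\dots,T_m$ be their monodromies on $V=H_{n-1}(U^\circ_{\bz},\C)$. For $\bal\in\C^m$, let $V_{\bal}\subset V$ be the largest subspace on which all $\ee(-\alpha_j)T_j$ are unipotent, and let $L_j$ be their nilpotent logarithms there. For $\delta\in V_{\bal}$ put
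\begin{equation}\label{eq:hat}
\widehat\delta=\bz^{-\bal}\exp\Bigl(-\sum_j\ell(z_j)L_j\Bigr)\delta,\qquad h_\delta(\bz)=\int_{\widehat\delta}\omega_{\bc}.
\end{equation}
The section $\widehat\delta$ is single-valued. So $h_\delta$ is holomorphic on $D$, and is the sum of a Laurent series which converges absolutely and locally uniformly. Inverting \eqref{eq:hat} gives the finite sum
\begin{equation}\label{eq:invert}
\int_\delta\omega_{\bc}=\bz^{\bal}\sum_{\bk\in\Z_{\geq0}^m}\frac{\ell(\bz)^{\bk}}{\bk!}\,h_{L^{\bk}\delta}(\bz).
\end{equation}
Since $V$ is the direct sum of finitely many $V_{\bal}$, every $\delta\in V$ gives an expansion
\begin{equation}\label{eq:expansion}
\int_\delta\omega_{\bc}=\sum_{\bg\in\C^m}\bz^{\bg}\,p_{\bg}(\ell(\bz))
\end{equation}
on $D$, where the $p_{\bg}$ are uniquely determined polynomials of bounded degree. We call $\bg$ an \emph{exponent} if $p_{\bg}\neq0$. The following argument is familiar from the theory of $A$-hypergeometric series; cf.\ \cite[\S3.4]{SST}.

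\begin{lemma}\label{lem:exponents}
Every exponent satisfies $A\bg=-\bc$ and $\bg\in\frac1N\Z^m$. Only finitely many exponents have $\bw\cdot\bg$ below a given bound.
\end{lemma}

\begin{proof}
The monomial map defined by $\bz^{\bu}=\prod_i\tau_i^{\bb_i\cdot\bu}$ ($\bu\in\Z^m$) sends a punctured polydisk onto $D$. The Gauss--Manin connection of the family $U^\circ_{\bz}$ over $S$ is regular \cite[II.7.9]{Del}. Hence its periods are bounded by a negative power of $|\tau_1\cdots\tau_m|$ near $\tau=0$, as long as the $\arg\tau_i$ stay bounded. The functions $h_\delta$ are therefore meromorphic at $\tau=0$, with poles only along $\tau_1\cdots\tau_m=0$. It follows that
\begin{equation}\label{eq:bound}
\operatorname{Re}(\bb_i\cdot\bg)\text{ is bounded below on the set of exponents, for each }i.
\end{equation}

Let $\varphi=\int_\delta\omega_{\bc}$ and $\partial_j=\partial/\partial z_j$. Rescaling $x_i$ gives $\sum_ja_{ij}z_j\partial_j\varphi=-c_i\varphi$. Comparing the terms of top degree in $p_{\bg}$, we get $A\bg=-\bc$. From $\partial_j\omega_{\bc}=-r\,\omega_{\bc+\ba_j}$ we get
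\begin{equation}\label{eq:box}
\partial^{\bu_+}\varphi=\partial^{\bu_-}\varphi\qquad(\bu\in\Z^m,\ A\bu=0),
\end{equation}
where $\bu_+$ and $\bu_-$ are the positive and negative parts of $\bu$.

Let $\bg$ be an exponent, and suppose that $J=\{j\mid\gamma_j\notin\Z\}$ is dependent. Take an integer vector $\bu\neq0$ supported in $J$ with $A\bu=0$. If $\gamma_j\neq0$, then $\partial_j$ maps $\bz^{\bg}\C[\ell(\bz)]$ injectively to $\bz^{\bg-\be_j}\C[\ell(\bz)]$. So $\bz^{\bg-\bu_+}$ occurs on the left of \eqref{eq:box}, and $\bg-\bu$ must be an exponent. Repeating this with $\pm\bu$ shows that all of $\bg+\Z\bu$ consists of exponents, contrary to \eqref{eq:bound}.

Thus $J$ is contained in a set $\sigma$ for which $(\ba_j)_{j\in\sigma}$ is a basis of $\R^n$. Since $\sum_{j\in\sigma}\gamma_j\ba_j=-\bc-\sum_{j\notin\sigma}\gamma_j\ba_j$ is an integer vector, the definition of $N$ gives $N\bg\in\Z^m$. The last assertion now follows from \eqref{eq:bound}, because $\bw$ is a combination of the $\bb_i$ with positive coefficients.
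\end{proof}

\subsection{The coefficients are Beta integrals}

\begin{theorem}\label{thm:coeff}
If $\delta\in H_{n-1}(U^\circ_{\bz},\Q)$, then all $p_{\bg}$ in \eqref{eq:expansion} have coefficients in $R_N$.
\end{theorem}

\begin{proof}
Fix an exponent $\bg$, and take $\bal=\bg$ in \eqref{eq:hat}. The $T_j$ are rational, and $\ee(\gamma_j)\in\Lambda$ by Lemma \ref{lem:exponents}. Hence the projection $V\to V_{\bg}$ and the $L_j$ are defined over $\Lambda$. By \eqref{eq:invert}, it suffices to show that for each $\delta\in V_{\bg}$ defined over $\Lambda$, the constant term $h_0$ of $h_\delta$ lies in $R_N$.

We first write $h_0$ as a period of the total space. Set $x_n=1$, and put
\[
E=\{(\bz,\bx)\in(\C^\times)^m\times(\C^\times)^{n-1}\mid F(\bx;\bz)\neq0\}.
\]
Let $\TT\subset D$ be a fibre of $\Log$. The part $E_\TT$ of $E$ over $\TT$ is a fibre bundle with fibre $U^\circ_{\bz}$. Let $\mathcal H_i$ be the local system of the groups $H_i(U^\circ_{\bz},\Lambda)$. Then $\widehat\delta$ is a global section of $\mathcal H_{n-1}\otimes\cL_{-\bg}$. The fibres are smooth affine varieties of dimension $n-1$, so $\mathcal H_i=0$ for $i>n-1$ \cite[Theorem 7.2]{Mil}. The Leray--Serre spectral sequence thus gives
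\[
H_{m+n-1}(E_\TT,\cL_{-\bg})\cong H_m(\TT,\mathcal H_{n-1}\otimes\cL_{-\bg})\cong H^0(\TT,\mathcal H_{n-1}\otimes\cL_{-\bg}).
\]
Let $C$ be the class corresponding to $\widehat\delta$. For a triangulation of $\TT$, it is represented by the sum of the products $\sigma\times\widehat\delta$ over the $m$-simplices $\sigma$, plus a chain lying over the $(m-1)$-skeleton. The form $d\bz/\bz=\bigwedge_jdz_j/z_j$ vanishes on the latter chain. So the theorems of Cauchy and Fubini give
\begin{equation}\label{eq:cauchy}
(2\pi\ii)^m\,h_0=\int_\TT h_\delta\,\frac{d\bz}{\bz}=\int_C\frac{d\bz}{\bz}\wedge\omega_{\bc}.
\end{equation}

We now regard $C$ as a cycle on all of $E$. The functions $x_0=F$ and $y_j=z_j\bx^{\ba_j}/F$ define an isomorphism
\[
E\cong Y\times(\C^\times)^n,\qquad(\bz,\bx)\longmapsto(\by;x_0,x_1,\dots,x_{n-1}),
\]
with inverse $z_j=y_jx_0\bx^{-\ba_j}$. In these coordinates
\[
\frac{d\bz}{\bz}\wedge\omega_{\bc}=\pm\,\eta\wedge x_0^{-r}\bx^{\bc}\,\frac{dx_0}{x_0}\wedge\dots\wedge\frac{dx_{n-1}}{x_{n-1}}.
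\]
Since $A\bg=-\bc$, we have $|\bg|=-r$, and so $\bz^{-\bg}=\by^{-\bg}x_0^r\bx^{-\bc}$. Also, each $\ell(z_j)$ is an integral combination of $\ell(y_j)$ and the $\ell(x_i)$. Hence the coefficient system of $C$ is contained in
\[
\cL_{-\bg}|_Y\boxtimes\cL_{(r,-c_1,\dots,-c_{n-1})}.
\]
By the K\"unneth formula and Lemma \ref{lem:torus}, with these larger coefficients $C$ is homologous to $C'\times\bigl((S^1)^n\otimes x_0^r\bx^{-\bc}\bigr)$ for some $C'\in H_{m-1}(Y,\cL_{-\bg})$. Thus \eqref{eq:cauchy} becomes
\[
h_0=\pm(2\pi\ii)^{n-m}\int_{C'}\eta,
\]
which lies in $R_N$ by Proposition \ref{prop:beta}.
\end{proof}

\section{Limiting periods of degenerating hypersurfaces}\label{sec:limit}

\subsection{Review of limiting periods}\label{sec:review}

We return to the family $X_f$ of the introduction and follow the conventions of \cite[\S4.1]{AM}. Let $H_{\dR,K}=H^{n-2}_{\dR}(X_f/K(\!(t)\!))$. Integration over a class $\delta\in H_{n-2}(X_{f(t_0)},\Q)$ of a smooth fibre extends $K(\!(t)\!)$-linearly to a map
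\begin{equation}\label{eq:period}
H_{\dR,K}\longrightarrow\bigcup_{q\geq1}\C(\!(t^{1/q})\!)[\log t],\qquad\omega\longmapsto\int_\delta\omega.
\end{equation}
The de Rham $K$-structure of the limiting MHS $H^{n-2}_\infty(X_f/\Delta)_K$ is $\bigoplus_{-1\leq\alpha<0}\mathrm{Gr}_\alpha H_{\dR,K}$, taken for the Kashiwara--Malgrange filtration. Under the comparison isomorphism, the class of $\omega$ in $\mathrm{Gr}_\alpha$ pairs with $\delta$ to give the coefficient of $t^{-\alpha-1}(\log t)^0$ in $\int_\delta\omega$. The limiting periods are the entries of this pairing in a $K$-basis and a $\Q$-basis. All we need is that they are $K$-linear combinations of coefficients of the series \eqref{eq:period}.

\subsection{Main theorem}

Let $N=N_A$, and let $\ini f_j\in K^\times$ be the leading coefficient of $f_j$.

\begin{theorem}\label{thm:main}
Let $\cR$ be the $K$-algebra generated by
\[
R_{\Gamma,\psi}(N),\quad(2\pi\ii)^{\pm1},\quad\ee(1/N),\quad(\ini f_j)^{1/N},\quad\log(\ini f_j)\qquad(1\leq j\leq m).
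\]
If $\bw_f\notin\Sk$, then all the series \eqref{eq:period} lie in $\cR(\!(t^{1/N})\!)[\log t]$. In particular, the limiting periods of $H^{n-2}_\infty(X_f/\Delta)_K$ lie in $\cR$.
\end{theorem}

The algebra $\cR$ does not depend on the choice of roots and logarithms. It is contained in the algebra of the main theorem of \cite[\S4.2]{AM}, which has the generator $\ee(1/(2N))$ in place of $\ee(1/N)$.

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main}. Indeed, the functional equations reduce the arguments in Definition \ref{def:ring} to fractions $p/q\in(0,1]$ in lowest terms with $q\mid N$. For these, and for $k\geq2$,
\begin{align*}
\psi(p/q)-\psi(1)&=\sum_{j=1}^{q-1}\bigl(\ee(-jp/q)-1\bigr)\log\bigl(1-\ee(j/q)\bigr),\\
\psi^{(k-1)}(p/q)&=\frac{(-1)^k(k-1)!\,q^k}{\sharp(\Z/q\Z)^\times}\sum_{\chi\bmod q}\overline\chi(p)L(k,\chi).
\end{align*}
The first identity is Gauss's digamma theorem \cite[5.4.19]{NIST} in complex form. The second follows from $\psi^{(k-1)}(a)=(-1)^k(k-1)!\sum_{i\geq0}(a+i)^{-k}$ by orthogonality of characters. Passing to primitive characters changes the $L$-values only by algebraic Euler factors.

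\subsection{Proof of Theorem \ref{thm:main}}

The space $H_{\dR,K}$ is spanned by the classes $\Res\omega_{\bc}$ and, for even $n$, by a power of the hyperplane class. The periods of the latter lie in $(2\pi\ii)^{(n-2)/2}\Q$. This settles the case $d=1$, so let $d\geq2$. The period of $\Res\omega_{\bc}$ over a cycle is $(2\pi\ii)^{-1}$ times that of $\omega_{\bc}$ over its tube. As $\cR(\!(t^{1/N})\!)[\log t]$ is a $K(\!(t)\!)$-module, it remains to prove
\begin{equation}\label{eq:goal}
\int_\delta\omega_{\bc}\in\cR(\!(t^{1/N})\!)[\log t]\qquad\text{for }\delta\in H_{n-1}(U_{f(t_0)},\Q).
\end{equation}

\subsubsection{Step 1: adding the Fermat monomials}

Consider the Fermat deformation $F(\bx;\bz)+\sum_iv_ix_i^d$. Its matrix $A'=[A\ d\be_1\cdots d\be_n]$ has $N_{A'}=N$. At $\bz=f(t)$ its discriminant is a polynomial in $\bv$ whose coefficients are meromorphic in $t$ and whose constant term is non-zero. So if $M_1,\dots,M_n$ are large and $t\neq0$ is small, the hypersurface is smooth on the whole polydisk $|v_i|\leq|t|^{M_i}$.

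Up to scaling, there are finitely many linear relations $\bu$ of minimal support among the columns of $A'$. Put $\bw'=(\bw_f,M_1,\dots,M_n)$. We choose the large numbers $M_i$ so that $\bw'\cdot\bu\neq0$ whenever such a $\bu$ involves one of the last $n$ columns.

We claim that $\bw'\notin\Sigma(A')$. Otherwise some cell of $\bw'$ supports a minimal relation $\bu$. A vector is orthogonal to every relation supported in one of its cells, so $\bu$ involves only the first $m$ columns. Then $\bu$ is supported in a cell of $\bw_f$. Hence the whole cone of $\mathrm{Fan}(A)$ containing $\bw_f$ is orthogonal to $\bu$. This contradicts $\bw_f\notin\Sk$.

\subsubsection{Step 2: restricting to the family}

Apply \S\ref{sec:expansion} to $A'$ and $\bw'$. On the torus $|v_i|=|t|^{M_i}$ we have $\Log(f(t),\bv)=(-\log|t|)\bw'+O(1)$, so $(f(t),\bv)\in D$ for small $t$. By Step 1, $\delta$ extends over the polydisk $|v_i|\leq|t|^{M_i}$, and its period is holomorphic in $\bv$ there. By Lemma \ref{lem:onto} and Theorem \ref{thm:coeff}, this period is given on $D$ by a series \eqref{eq:expansion} in $(\bz,\bv)$ with coefficients in $R_N$.

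The loops around the $v_i=0$ fix $\delta$. So the series contains only integral powers of the $v_i$, and no $\log v_i$. The value of the period at $\bv=0$ is its mean over the torus, that is,
\begin{equation}\label{eq:final}
\int_\delta\omega_{\bc}=\sum_{\bg\in\frac1N\Z^m}f(t)^{\bg}\,p_{(\bg,0)}\bigl(\ell(f(t))\bigr).
\end{equation}
Since $f_j\in(\ini f_j)\,t^{\ord_tf_j}(1+tK[\![t]\!])$, the term indexed by $\bg$ lies in $t^{\bw_f\cdot\bg}\,\cR[\![t]\!][\log t]$. The series multiplying each power of $\log t$ converges locally uniformly on a punctured disk in $t^{1/N}$, so its Laurent coefficients can be computed term by term. As $\bw_f\cdot\bg=\bw'\cdot(\bg,0)$, Lemma \ref{lem:exponents} shows that only finitely many terms of \eqref{eq:final} contribute below any given order in $t$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\end{document}
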